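\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Cz}{\mathrm{Cz}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Szlenk derivations and uniform homeomorphisms]
{Szlenk derivations, support functions and uniform homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Godefroy, Kalton and Lancien that the
convex Szlenk index is quantitatively invariant under uniform homeomorphisms.
The derived sets of the two spaces are compared directly, through their support
functions. The two renorming theorems behind the original proof also receive
short proofs.
\end{abstract}

\maketitle

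\section{Introduction}

By a theorem of Knaust, Odell and Schlumprecht \cite{KOS}, a separable Banach
space with Szlenk index $\omega_0$ has an equivalent $UKK^*$ norm. Godefroy,
Kalton and Lancien \cite{GKL} found the optimal quantitative form of this fact,
in terms of the convex Szlenk index $\Cz(X,\tau)$
\cite[Theorem 4.7]{GKL}. They showed that a uniform homeomorphism carries such
a norm, with a small loss, to the other space \cite[Theorem 5.3]{GKL}. Combining
the two results, they obtained that the condition $\Sz(X)\le\omega_0$ and the
function $\Cz(X,\cdot)$, up to equivalence, are invariant under uniform
homeomorphisms \cite[Theorem 5.5]{GKL}. Their argument involves weakly null
trees, an auxiliary index, Young duality, the Gorelik principle and two
averagings of norms. The later treatments known to us, which extend the results
to coarse Lipschitz equivalences and to finer classes of spaces, also go through
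renormings \cite{DL,CFL,BL}. In this note we reprove these three theorems in
full. Besides elementary functional analysis, the proofs use only Brouwer's fixed point
theorem.

Here is how the note is arranged. Section \ref{index} contains the definitions
and three elementary lemmas. In Section \ref{UKK} the optimal renorming
(Theorem \ref{renorm}) is given by an explicit formula, a weighted maximum of
the support functions of the derived sets, and the constant $19200$ of
\cite{GKL} becomes $16$. The same formula shows that $\Cz(X,\tau)$ is finite
when $\Sz(X)\le\omega_0$ (Corollary \ref{finite}). Section \ref{homeo} contains
the main point. Given a uniform homeomorphism $U:X\to Y$, we attach to a convex
weak$^*$-compact set $K\subset X^*$ the set of those $y^*\in Y^*$ for which the
increments of $y^*\circ U$ are dominated, up to an additive constant, by the
support function of $K$. This operation is compatible with the convex Szlenk
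derivation (Proposition \ref{transfer}). The invariance of $\Cz(X,\cdot)$
(Theorem \ref{czinv}) follows by induction, with an explicit constant and with
no renorming, averaging or separable reduction. The transfer of $UKK^*$ moduli
(Theorem \ref{uniform}) is the case where $K$ is a ball. For a Lipschitz
isomorphism the induction runs through all ordinals, and it shows that the
Szlenk index of a separable space is a Lipschitz invariant
(Theorem \ref{lipschitz}). This was recorded as an open problem in
\cite{CHRS}; a weaker control is due to Dutrieux \cite{D}.

Several ingredients are borrowed. The Gorelik principle and its proof come from
\cite{G,JLS,GKL0}. The idea of applying it at the midpoint of a chord is from
\cite{GKL0,GKL}, as is the averaging in Theorem \ref{uniform}. Lemma
\ref{slice} is a local version, for an arbitrary convex set, of the duality in
\cite[Proposition 2.6]{GKL}. Lemmas \ref{convex} and \ref{restrict} are
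variants of facts in \cite[Section 2]{GKL}. Norms have been built from derived
sets before, by Lancien \cite{L}, Raja \cite{Ra} and Lancien, Proch\'azka and
Raja \cite{LPR}. What we have not found in the literature is Proposition
\ref{transfer} and the form of the construction in Proposition \ref{chain}.

\section{The Szlenk index and support functions}\label{index}

Banach spaces are real and infinite-dimensional, and subspaces are closed.
Separability is assumed only where stated. Let $K\subset X^*$ be
weak$^*$-compact and $\eps>0$. Then $\iota_\eps K$ is the set of $x^*\in K$ such
that $\diam(V\cap K)>\eps$ for every weak$^*$-neighborhood $V$ of $x^*$, and
$\hat\iota_\eps K$ is the weak$^*$-closed convex hull of $\iota_\eps K$. Both
operations are monotone in $K$ and preserve symmetry. A point
$x^*\in\iota_\eps K$ is the weak$^*$-limit of a net in $K$ (of a sequence, if
$X$ is separable) whose terms are at distance more than $\eps/2$ from $x^*$.

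We iterate these operations, taking intersections at limit ordinals. The least
ordinal $\gamma$ with $\iota_\eps^\gamma B_{X^*}=\emptyset$ is $\Sz(X,\eps)$,
and the least with $\hat\iota_\eps^\gamma B_{X^*}=\emptyset$ is $\Cz(X,\eps)$;
the value is $\infty$ if there is no such ordinal. The suprema over $\eps>0$ are
$\Sz(X)$ and $\Cz(X)$. By compactness, $\Sz(X)\le\omega_0$ means that every
$\Sz(X,\eps)$ is finite. As in \cite{GKL}, infinite values of $\Cz(X,\eps)$ are
identified with $\infty$. The one exception is Theorem \ref{lipschitz}.

The {\it support function} of $K$ is $h_K(x)=\max_{x^*\in K}x^*(x)$, with
$h_\emptyset=-\infty$. Our first lemma says that if the derivation lowers
$h_K(v)$, then $h_K$ is almost flat near $v$ along a subspace of finite
codimension.

\begin{Lem}\label{slice}
Let $K\subset X^*$ be nonempty, convex and weak$^*$-compact. Let $v\in X$,
$\eps>0$ and $0<\delta<h_K(v)-h_{\iota_\eps K}(v)$. Then there is a subspace
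$X_0$ of finite codimension such that
$$h_K(v+z)\le h_K(v)+\delta\qquad\text{for all }z\in(\delta/\eps)B_{X_0}.$$
\end{Lem}

\begin{proof}
The weak$^*$-compact slice $S=\{x^*\in K:\ x^*(v)\ge h_K(v)-\delta\}$ misses
$\iota_\eps K$. Hence $S\subset F+\eps B_{X^*}$ for some finite set $F$. Pick
$x_0^*\in K$ with $x_0^*(v)=h_K(v)$, and let $X_0$ be the common kernel of
$x_0^*$ and the elements of $F$. Let $z\in(\delta/\eps)B_{X_0}$.

If $x^*\in S$ then $x^*(z)\le\delta$, so $x^*(v+z)\le h_K(v)+\delta$. If
$x^*\in K\setminus S$, write $x^*(v)=h_K(v)-t\delta$ with $t>1$. Then
$(1-\frac1t)x_0^*+\frac1t x^*\in S$. Thus $x^*(z)\le t\delta$, and
$x^*(v+z)\le h_K(v)$.
\end{proof}

The next two lemmas are needed only in Section \ref{UKK}.

\begin{Lem}\label{convex}
If $K$ is convex and weak$^*$-compact and $m\ge1$ is an integer, then
$\iota_{m\eps}K\subset\iota_\eps^mK$.
\end{Lem}

\begin{proof}
Let $x^*\in\iota_{m\eps}K$, so that $\frac1m x^*\in\iota_\eps(\frac1mK)$. Put
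$C_i=\frac im x^*+(1-\frac im)K$ for $0\le i\le m$. For $i<m$, each point of
$C_{i+1}$ has the form $w^*+\frac1m x^*$ with
$w^*\in\frac im x^*+(1-\frac{i+1}m)K$, and $w^*+\frac1mK\subset C_i$ by
convexity. Hence $C_{i+1}\subset\iota_\eps C_i$. Finally $C_0=K$ and
$C_m=\{x^*\}$.
\end{proof}

\begin{Lem}\label{restrict}
If $X_0\subset X$ has finite codimension and $(x_\alpha^*)$ is a weak$^*$-null
net, then
$\liminf\|x_\alpha^*|_{X_0}\|\ge\frac12\liminf\|x_\alpha^*\|$.
\end{Lem}

\begin{proof}
Let $0<\eta<1$. The image of $B_X$ in $X/X_0$ is totally bounded, so
$B_X\subset A+(2+\eta)B_{X_0}+\eta B_X$ for a finite set $A\subset B_X$. Thus
$(1-\eta)\|x_\alpha^*\|\le\max_Ax_\alpha^*+(2+\eta)\|x_\alpha^*|_{X_0}\|$, and
the first term on the right tends to $0$.
\end{proof}

\section{$UKK^*$-renormings}\label{UKK}

A norm and its dual norm are denoted by the same symbol. Balls, diameters and
derivations always refer to the original norm $\|\cdot\|$.

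\begin{Prop}\label{chain}
Let $\eps>0$, and let $B_{X^*}=K_0\supset K_1\supset\cdots$ be symmetric
weak$^*$-compact sets such that $K_n=\emptyset$ for some integer $n$, and
\begin{equation}\label{drop}
\iota_{m\eps}K_j\subset K_{j+m}\qquad(j\ge0,\ m\ge1).
\end{equation}
Put $w_j=1+j/n$ and $|x|=\max_{0\le j<n}w_jh_{K_j}(x)$. Then $|\cdot|$ is a norm
with $\|x\|\le|x|\le2\|x\|$, and
$$\liminf|x^*+x_\alpha^*|\ge\Big(1+\frac1n\Big)|x^*|$$
whenever $|x^*|\le1$ and $(x_\alpha^*)$ is a weak$^*$-null net with
$\|x_\alpha^*\|\ge16\eps$.
\end{Prop}

\begin{proof}
The first assertion is clear. Put $\sigma=1/(4n\eps)$, and fix $\eta>0$ and $x$
with $|x|=1$. We claim that there is a subspace $X_0$ of finite codimension with
\begin{equation}\label{smooth}
|x+z|\le1+\frac1{2n}+2\eta\qquad\text{for all }z\in\sigma B_{X_0}.
\end{equation}
Let $u^*\in K_j$, and let $m\ge0$ be the largest integer with
$u^*\in K_{j+m}$. Then $j+m<n$ and $u^*(x)\le1/w_{j+m}$. By (\ref{drop}),
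$u^*\notin\iota_{(m+1)\eps}K_j$. So $u^*$ has a relative
weak$^*$-neighborhood $V$ in $K_j$, of diameter at most $(m+1)\eps$, such that
$v^*(x)<u^*(x)+\eta$ for $v^*\in V$. If $v^*\in V$, $\|z\|\le\sigma$ and
$u^*(z)=0$, then
$$w_jv^*(x+z)\le\frac{w_j}{w_{j+m}}+2\eta+2(m+1)\eps\sigma
\le1-\frac m{2n}+2\eta+\frac{m+1}{2n}.$$
Cover each $K_j$ by finitely many such neighborhoods, and let $X_0$ be the
common kernel of the corresponding functionals $u^*$. This proves
(\ref{smooth}).

Now let $x^*$ and $(x_\alpha^*)$ be as in the statement. We may assume that
$x^*$ vanishes on $X_0$. By Lemma \ref{restrict},
$\liminf\sigma\|x_\alpha^*|_{X_0}\|\ge8\eps\sigma=2/n$. Evaluating
$x^*+x_\alpha^*$ on $x+\sigma B_{X_0}$, we get
$$\Big(1+\frac1{2n}+2\eta\Big)\liminf|x^*+x_\alpha^*|\ge x^*(x)+\frac2n.$$
Let $\eta\to0$ and take the supremum over $x$. The result follows, because
$|x^*|+\frac2n\ge(1+\frac2n)|x^*|\ge(1+\frac1{2n})(1+\frac1n)|x^*|$.
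\end{proof}

We apply the proposition first to the ordinary derived sets and then to the
convex ones.

\begin{Cor}\label{finite}
$\Sz(X)\le\omega_0$ if and only if $\Cz(X,\tau)$ is finite for every $\tau>0$.
\end{Cor}

\begin{proof}
One direction follows from $\Sz(X,\tau)\le\Cz(X,\tau)$. Suppose that
$\Sz(X)\le\omega_0$. Put $\eps=\tau/32$, pick an integer $p\ge2/\eps$, and let
$K_j=\iota_\eps^{\lceil j/p\rceil}B_{X^*}$ and $n=p\,\Sz(X,\eps)$. If $m\ge p$
then $\iota_{m\eps}K_j=\emptyset$. If $m<p$ then
$\iota_{m\eps}K_j\subset\iota_\eps K_j=K_{j+p}\subset K_{j+m}$. So Proposition
\ref{chain} applies; let $D\supset B_{X^*}$ be the new dual unit ball.

If $0<s\le1$ and $x^*\in\iota_\tau(sD)$, then $x^*$ is the weak$^*$-limit of a
net in $sD$ at distance more than $16\eps$ from it, and so
$(1+\frac1n)|x^*|\le s$. By induction,
$\hat\iota_\tau^kB_{X^*}\subset(1+\frac1n)^{-k}D$. For large $k$ this set has
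diameter at most $\tau$, and the next derived set is empty.
\end{proof}

\begin{Thm}\label{renorm}
Suppose that $\Sz(X)=\omega_0$ and $0<\tau<1$. There is a norm $|\cdot|$ on $X$
with $\|x\|\le|x|\le2\|x\|$ such that
$$\liminf_{k\to\infty}|x^*+x_k^*|\ge1+\frac1{\Cz(X,\tau/16)}$$
whenever $|x^*|=1$ and $(x_k^*)$ is weak$^*$-null with $|x_k^*|=\tau$.
\end{Thm}

\begin{proof}
Take $\eps=\tau/16$, $K_j=\hat\iota_\eps^jB_{X^*}$ and $n=\Cz(X,\eps)$, which is
finite by Corollary \ref{finite}. Lemma \ref{convex} gives (\ref{drop}). Since
$\|x_k^*\|\ge|x_k^*|=16\eps$, Proposition \ref{chain} applies.
\end{proof}

\section{Applications to uniform and Lipschitz homeomorphisms}\label{homeo}

If $U$ is a uniformly continuous map between Banach spaces, its modulus of
continuity $\omega(U,t)$ is finite and subadditive, so
$\|U\|_u=\lim_{t\to\infty}\omega(U,t)/t$ exists. Let $d_u(X,Y)\ge1$ be the
infimum of $\|U\|_u\|U^{-1}\|_u$ over all uniform homeomorphisms $U:X\to Y$. If
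$\lambda>d_u(X,Y)$, then after multiplying by a scalar we have such a $U$ with
$\|U\|_u<1$ and $\|U^{-1}\|_u<\lambda$. Hence, for some $a\ge0$,
\begin{equation}\label{U}
\begin{aligned}
\|Ux-Ux'\|&\le\|x-x'\|+a &&(x,x'\in X),\\
\|U^{-1}y-U^{-1}y'\|&\le\lambda\|y-y'\|+a &&(y,y'\in Y).
\end{aligned}
\end{equation}
In the next two propositions, $U$ is any homeomorphism of $X$ onto $Y$ which
satisfies (\ref{U}) with $\lambda\ge1$ and $a\ge0$. We include the usual proof
of the first one.

\begin{Prop}[Gorelik principle]\label{Gorelik}
Let $X_0\subset X$ have finite codimension, and let $x_0\in X$, $b>0$ and
$r>2(\lambda b+a)$. There is a compact set $A\subset Y$ such that
$bB_Y\subset U(x_0+rB_{X_0})-A$.
\end{Prop}

\begin{proof}
Put $d=\lambda b+a$, so that $d<r-d$. Let $Q:X\to E=X/X_0$ be the quotient map.
There is a continuous map $s:dB_E\to(r-d)B_X$ with $Qs(u)=u$. Indeed,
triangulate a polytope lying between $dB_E$ and the open ball of radius $r-d$,
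lift the vertices to $(r-d)B_X$, and extend affinely on each simplex. Let
$A=U(x_0+s(dB_E))$.

Given $y\in bB_Y$, define $z(u)$ by $U(x_0+z(u))=U(x_0+s(u))+y$. Then
$\|z(u)-s(u)\|\le d$, so $u\mapsto u-Qz(u)=Q(s(u)-z(u))$ maps $dB_E$
continuously into itself. By Brouwer's theorem it has a fixed point $u$. Then
$z(u)\in rB_{X_0}$ and $y\in U(x_0+z(u))-A$.
\end{proof}

For a weak$^*$-compact set $K\subset X^*$ and $c\ge0$, define
$$T_c(K)=\{y^*\in Y^*:\ y^*(Ux-Ux')\le h_K(x-x')+c\ \text{ for all }x,x'\in X\}.$$
This set is convex and weak$^*$-closed, it increases with $K$ and $c$, and
$T_c(\emptyset)=\emptyset$. Moreover
\begin{equation}\label{bounds}
B_{Y^*}\subset T_a(B_{X^*})\qquad\text{and}\qquad
T_c(RB_{X^*})\subset\lambda RB_{Y^*}\quad(R>0).
\end{equation}
The first inclusion is immediate from (\ref{U}). For the second, take
$Ux-Ux'=ty$ and let $t\to\infty$. In particular $T_c(K)$ is weak$^*$-compact.

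\begin{Prop}\label{transfer}
Let $K\subset X^*$ be convex and weak$^*$-compact. Let $c\ge0$, $\tau>0$ and
$\eps=\tau/(8\lambda)$. Then
$$\hat\iota_\tau\,T_c(K)\subset T_{2c+a\tau}(\hat\iota_\eps K).$$
\end{Prop}

\begin{proof}
The right side is convex and weak$^*$-closed, so it suffices to show that it
contains each $y^*\in\iota_\tau T_c(K)$. Suppose that it does not. Then there
are points $x=x_0+v$, $x'=x_0-v$ and a real number
$\beta>h_{\hat\iota_\eps K}(v)$ with
\begin{equation}\label{bad}
y^*(Ux-Ux')>2\beta+2c+a\tau.
\end{equation}
Put $\delta=h_K(v)-\beta$. Since $y^*\in T_c(K)$, (\ref{bad}) gives
$2\delta>a\tau$. Let $X_0$ be given by Lemma \ref{slice} for $K,v,\eps,\delta$,
and put $r=\delta/\eps=8\lambda\delta/\tau$. Fix $\eta>0$ and
$0<b<4\delta/\tau-a$. Then $r>2(\lambda b+a)$; let $A$ be given by Proposition
\ref{Gorelik}.

Since $T_c(K)$ is bounded, its elements which differ from $y^*$ by less than
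$\eta$ on the compact set $A\cup\{Ux,Ux'\}$ form a relative
weak$^*$-neighborhood of $y^*$. This neighborhood contains $y_1^*,y_2^*$ with
$\|y_1^*-y_2^*\|>\tau$. So $y_1^*-y_2^*$ exceeds $b\tau$ at some point of $bB_Y$,
and by the choice of $A$ there is $z\in rB_{X_0}$ with
$$(y_1^*-y_2^*)(U(x_0+z))>b\tau-2\eta.$$
As $y_1^*,y_2^*\in T_c(K)$, the choice of $X_0$ gives
\begin{align*}
y_1^*(U(x_0+z)-Ux')&\le h_K(v+z)+c\le h_K(v)+\delta+c,\\
y_2^*(Ux-U(x_0+z))&\le h_K(v-z)+c\le h_K(v)+\delta+c.
\end{align*}
Adding these two inequalities, we obtain
$$y^*(Ux-Ux')+b\tau-4\eta\le2h_K(v)+2\delta+2c=2\beta+4\delta+2c.$$
Letting $\eta\to0$ and $b\tau\to4\delta-a\tau$, we contradict (\ref{bad}).
\end{proof}

The invariance theorem is now a matter of iteration.

\begin{Thm}\label{czinv}
Let $X$ and $Y$ be uniformly homeomorphic, let $\lambda>d_u(X,Y)$ and put
$C=8\lambda$. Then:
\begin{enumerate}
\item[(i)] $\Sz(X)\le\omega_0$ if and only if $\Sz(Y)\le\omega_0$;
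\item[(ii)] $\Cz(X,C\tau)\le\Cz(Y,\tau)\le\Cz(X,\tau/C)$ for every $\tau>0$.
\end{enumerate}
\end{Thm}

\begin{proof}
Choose $U$ as in (\ref{U}). Put $\eps=\tau/C$, $c_0=a$ and
$c_{j+1}=2c_j+a\tau$. By (\ref{bounds}), Proposition \ref{transfer} and
induction,
\begin{equation}\label{iterate}
\hat\iota_\tau^jB_{Y^*}\subset T_{c_j}(\hat\iota_\eps^jB_{X^*})
\qquad(j=0,1,2,\dots).
\end{equation}
If $\hat\iota_\eps^jB_{X^*}$ is empty, then so is $\hat\iota_\tau^jB_{Y^*}$.
This is the second inequality in (ii), and the first follows by exchanging $X$
and $Y$. Now (i) follows from (ii) and Corollary \ref{finite}.
\end{proof}

For separable $X$ and $0\le t\le1$, let $\theta_X(t)$ be the infimum of
$\liminf\|x^*+x_n^*\|-1$ over all $x^*$ of norm one and all weak$^*$-null
sequences with $\liminf\|x_n^*\|\ge t$. Then $0\le\theta_X(t)\le t$. The next
result is \cite[Theorem 5.3]{GKL}, with the same constants.

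\begin{Thm}\label{uniform}
Let $X$ and $Y$ be separable and uniformly homeomorphic. For every
$\lambda>d_u(X,Y)$ and $\eta>0$ there is a norm $|\cdot|$ on $Y$ with
$\|y\|\le|y|\le\lambda\|y\|$ and
$$\theta_{Y,|\cdot|}(\tau)\ge\theta_X\Big(\frac\tau{32\lambda^2}\Big)-\eta
\qquad(0\le\tau\le1).$$
\end{Thm}

\begin{proof}
Choose $U$ as in (\ref{U}), with $a>0$. For $c\ge a$ let $|\cdot|_c$ be the dual
norm on $Y^*$ with unit ball $T_c(B_{X^*})$. By (\ref{bounds}),
$\lambda^{-1}\|y^*\|\le|y^*|_c\le\|y^*\|$.

Let $0<\tau\le1$, $t=\tau/(32\lambda^2)$ and $\theta=\theta_X(t)$. A nonzero
$x^*\in\iota_{2t}B_{X^*}$ is the weak$^*$-limit of a sequence in $B_{X^*}$ at
distance more than $t$ from it. Dividing by $\|x^*\|\le1$, we see that
$1+\theta\le1/\|x^*\|$. Thus
$\hat\iota_{2t}B_{X^*}\subset(1+\theta)^{-1}B_{X^*}$, and Proposition
\ref{transfer} gives
\begin{equation}\label{ball}
\iota_{\tau/(2\lambda)}T_c(B_{X^*})\subset
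T_{3c}\big((1+\theta)^{-1}B_{X^*}\big)\subset(1+\theta)^{-1}T_{6c}(B_{X^*}).
\end{equation}
Suppose that $\|y^*\|\le\lambda$ and that $(y_n^*)$ is weak$^*$-null with
$\liminf\|y_n^*\|\ge\tau$. We claim that
\begin{equation}\label{step}
\liminf|y^*+y_n^*|_c\ge(1+\theta)|y^*|_{6c}.
\end{equation}
Otherwise pick $s$ strictly between the two sides; then $0<s<2\lambda$.
Infinitely many of the points $(y^*+y_n^*)/s$ lie in $T_c(B_{X^*})$, and
$\liminf\|y_n^*/s\|>\tau/(2\lambda)$. So $y^*/s$ belongs to the first set in
(\ref{ball}). Hence $(1+\theta)|y^*|_{6c}\le s$, a contradiction.

Take an integer $N\ge2\lambda/\eta$ and put
$|y^*|=\frac1N\sum_{k=0}^{N-1}|y^*|_{6^ka}$. This is the dual of a norm on $Y$
with the required bounds. If $|y^*|=1$ and $(y_n^*)$ is weak$^*$-null with
$\liminf|y_n^*|\ge\tau$, then (\ref{step}) holds for each $c=6^ka$, and so
$$\liminf|y^*+y_n^*|\ge(1+\theta)\Big(1-\frac{|y^*|_a}N\Big)
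\ge1+\theta-\frac{2\lambda}N\ge1+\theta-\eta.$$
The case $\tau=0$ is trivial.
\end{proof}

The constants $c_j$ in (\ref{iterate}) tend to infinity, so that induction stops
at $\omega_0$. It has to, since by Ribe's example \cite{R} separability of the
dual is not preserved by uniform homeomorphisms. For Lipschitz isomorphisms
there is no such obstacle.

\begin{Thm}\label{lipschitz}
Let $U:X\to Y$ be a Lipschitz isomorphism and
$\lambda=\mathrm{Lip}(U)\,\mathrm{Lip}(U^{-1})$. Then
$\Cz(Y,\tau)\le\Cz(X,\tau/(8\lambda))$ as ordinals, for every $\tau>0$. Hence
$\Cz(X)=\Cz(Y)$. If the spaces are separable, then $\Sz(X)=\Sz(Y)$.
\end{Thm}

\begin{proof}
After scaling, (\ref{U}) holds with $a=0$, so every $c_j$ in (\ref{iterate}) is
zero. If $(K_\gamma)$ is a decreasing family of weak$^*$-compact sets, then
$h_{\bigcap K_\gamma}=\inf h_{K_\gamma}$ by compactness, and therefore
$T_0(\bigcap K_\gamma)=\bigcap T_0(K_\gamma)$. Thus (\ref{iterate}) passes to
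limit ordinals, and by Proposition \ref{transfer} it holds for all ordinals.
This proves the inequality, and $\Cz(X)=\Cz(Y)$ follows by symmetry. The last
assertion follows from the theorem of Lancien, Proch\'azka and Raja \cite{LPR}
that $\Sz(Z)=\Cz(Z)$ for every separable Banach space $Z$.
\end{proof}

\end{document}
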